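\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\cK}{\mathcal K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\pr}[2]{\noindent{\em Proof of #1~\ref{#2}.} }

\title{The Loop Expansion of the Kontsevich Integral and the Detection of Alternating Knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that any fixed number of terms in the loop expansion of the Kontsevich integral detects prime alternating knots with probability zero. The same is true of the invariant $\Theta$ of Bar-Natan and van der Veen, and of these invariants taken together with all mutation invariants. Almost every prime alternating knot with at most $c$ crossings shares their values with exponentially many others. The reason is that on a chain of tangles with antiparallel strands a fixed loop order sees only the numbers of short subsequences of the chain.
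\end{abstract}

\section{Introduction}
\label{s1}

Much of the recent progress in telling knots apart by computation goes back to the Melvin-Morton expansion of the colored Jones polynomial \cite{MM}. Its first line is the inverse Alexander polynomial \cite{BG}, the other lines are rational functions \cite{Ro1}, and the Kontsevich integral has an expansion of the same kind \cite{Ro2,Kr}. Formulas modeled on the second line led D.~Bar-Natan and R.~van der Veen to an invariant $\Theta=(\Delta,\theta)$ which can be computed in polynomial time \cite{BV1,BV2}. It distinguishes many mutant knots, and on the prime knots with at most 15 crossings the number of its values exceeds 97 per cent of the number of knots.

One would like to know whether such a rate can persist. It was proved in \cite{LTVZ} that for many standard invariants, including the Jones and HOMFLY polynomials, the corresponding rate for alternating links decays exponentially with the crossing number. Numerical evidence was given there for knots. That proof rests on insensitivity to mutation, so it does not apply to $\Theta$ or to the higher lines of the Kontsevich integral. We settle the question for all these invariants in the class of prime alternating knots.

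Let $\cK$ be an oriented knot in $S^3$ with zero framing. Let $Z(\cK)$ be its Kontsevich integral, and let $\chi$ be the symmetrization isomorphism from open Jacobi diagrams to diagrams on the knot \cite{BN}. Then
\begin{equation}
\chi^{-1}Z(\cK)=\exp\Big(\sum_{n\geq 1}Z_n(\cK)\Big),
\label{1.1}
\end{equation}
where the product is the disjoint union and $Z_n$ is a series of connected diagrams with $n$ loops, that is, with first Betti number $n$. Each $Z_n$ contains Vassiliev invariants of arbitrarily high order. The terms $Z_1,\ldots,Z_n$ determine the first $n$ lines of the Melvin-Morton expansion for every simple Lie algebra \cite{Ro2}.

It is conjectured in \cite{BV2} that $\theta$ is the polynomial which presents $Z_2$. We do not assume this, and treat $\theta$ directly. Draw $\cK$ as a long knot with $c$ crossings, so that both strands point upwards at each crossing, and number the edges consecutively from $1$ to $2c+1$. For a crossing of sign $s$ with incoming upper edge $i$ and incoming lower edge $j$, put
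\begin{equation}
P_{i,i+1}=t^s,\qquad P_{i,j+1}=1-t^s,\qquad P_{j,j+1}=1.
\label{1.2}
\end{equation}
The other entries of $P$ are zero. The {\em Green function} of the diagram is the matrix $g(t)=(I-P)^{-1}$. A {\em Green sum} of type $(r,d)$ is an expression
\begin{equation}
\sum_{p_1,\ldots,p_r}\omega(p_1)\cdots\omega(p_r)\prod_{l=1}^{d}g_{\alpha_l\beta_l}(t_l).
\label{1.3}
\end{equation}
Here each $p_i$ runs over the positive crossings, over the negative crossings, or over the edges. The weight $\omega$ is $1$ for a crossing and the rotation number for an edge. Each index $\alpha_l,\beta_l$ is prescribed to be one of the edges $p_i$, or the upper or the lower incoming edge of one of the crossings $p_i$. The $t_l$ are non-constant monomials in some variables.

By a {\em perturbed Alexander invariant} we mean a knot invariant given by a finite linear combination of Green sums whose coefficients are rational functions depending only on the Alexander polynomial $\Delta$. The defining formula in \cite{BV2} presents $\theta$ in this form, with $t_l\in\{T_1,T_2,T_1T_2\}$.

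Let $N(c)$ be the number of oriented prime alternating knots with at most $c$ crossings.

\begin{theorem}
\label{t1.1}
Fix an integer $n\geq 1$ and finitely many perturbed Alexander invariants. Let $J(\cK)$ be the list consisting of these invariants, of $Z_1(\cK),\ldots,Z_n(\cK)$, and of the class of $\cK$ under iterated Conway mutation. Let $V(c)$ be the number of values of $J$ on the oriented prime alternating knots with at most $c$ crossings. Then there is an $\epsilon>0$ such that for all large $c$
\begin{equation}
V(c)\leq e^{-\epsilon c}N(c).
\label{1.4}
\end{equation}
\end{theorem}

The fibers of $J$ with fewer than $e^{\epsilon c/2}$ elements contain at most $e^{\epsilon c/2}V(c)$ knots in total. This gives

\begin{corollary}
\label{c1.1}
For large $c$, all but a fraction $e^{-\epsilon c/2}$ of the oriented prime alternating knots with at most $c$ crossings belong to families of at least $e^{\epsilon c/2}$ such knots with the same $J$.
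\end{corollary}

The mutation class determines the HOMFLY and Kauffman polynomials and all colored Jones polynomials (see \cite{MoT} for the latter). So these are covered as well, for knots and not only for links.

Theorem~\ref{t1.1} comes from an exact property of the loop expansion. A {\em letter} is a tangle diagram in a rectangle which consists of two arcs directed in opposite ways. One arc joins the upper left end to the upper right end, and the other joins the two lower ends. Fix a finite alphabet of letters, all directed alike, and a knot diagram containing a box with two trivial strands directed in the same manner. For a word $w=w_1\cdots w_m$ let $\cK(w)$ be the knot obtained by placing the letters $w_1,\ldots,w_m$ side by side in the box.

For a word $y$ of length $l$, denote by $\binom{w}{y}$ the number of sequences $i_1<\cdots<i_l$ with $w_{i_1}\cdots w_{i_l}=y$. We write
\begin{equation}
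u\sim_k v\qquad\mbox{if}\qquad \binom{u}{y}=\binom{v}{y}\quad\mbox{for all $y$ of length at most $k$.}
\label{1.5}
\end{equation}

\begin{theorem}
\label{t1.2}
If $u\sim_{2n-1}v$, then $Z_j(\cK(u))=Z_j(\cK(v))$ for all $j\leq n$.
\end{theorem}

\begin{theorem}
\label{t1.3}
Let $k\geq 1$ and $u\sim_k v$. A perturbed Alexander invariant whose Green sums satisfy $r+2d\leq k$ has the same value on $\cK(u)$ and $\cK(v)$.
\end{theorem}

If $u\sim_1v$, then $\cK(u)$ and $\cK(v)$ are iterated mutants, because two adjacent letters can be exchanged by turning over first their union and then each of them. In particular the two knots have the same Alexander polynomial. Hence, for $k$ large enough,
\begin{equation}
u\sim_k v\quad\Longrightarrow\quad J(\cK(u))=J(\cK(v)).
\label{1.6}
\end{equation}
The number $k$ depends only on $J$, and not on the alphabet or on the diagram outside the box.

For example, let the letter $a$ consist of two vertical twists of 3 crossings, and the letter $b$ of two vertical twists of 5 crossings. Close the chain by a vertical twist of 2 crossings, all twists having the same handedness. By the classification of Montesinos knots \cite[Ch.~12]{BZ}, the words of length $m$ give at least $2^{m-1}$ different alternating pretzel knots. By (\ref{1.6}), the number of values of $J$ on them is bounded by a polynomial in $m$.

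Section~\ref{s2} contains the proof of Theorem~\ref{t1.2}, and Section~\ref{s3} the proof of Theorem~\ref{t1.3}. In Section~\ref{s4} we count alternating knots and deduce Theorem~\ref{t1.1}. In Section~\ref{s5} we comment on the limits of the method.

\section{The Kontsevich integral of a chain of tangles}
\label{s2}

Let $\cA$ be the completed algebra of Jacobi diagrams on the two strands of a letter, with the product given by juxtaposition. We use the following standard facts \cite{BN,LM}. The Kontsevich integral of framed parenthesized tangles is multiplicative. For a letter $a$ it has the form
\begin{equation}
Z(a)=\exp H_a\in\cA,
\label{2.1}
\end{equation}
where $H_a$ is a series of connected diagrams. Connectedness always refers to the graph with the strands removed. The isolated chords $c_1,c_2$ on the first and on the second strand are central in $\cA$.

A {\em marked diagram} is a Jacobi diagram whose legs are ordered from left to right and labeled by $x$ or $\xi$. It stands for an element of $\cA$ as follows. An $x$-leg is attached to the strand directed to the right. A $\xi$-leg is the difference of two attachments at the same horizontal position, one to that strand and one to the other strand. All attachments are made in the usual way with respect to the direction of the strand. Every connected diagram in $\cA$ is a combination of connected marked diagrams.

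Exchanging two consecutive legs changes a marked diagram by the diagram in which these legs are merged into one at a trivalent vertex. Since the strands have opposite directions, the STU relation gives the following labels for the merged leg:
\begin{equation}
(x,x)\mapsto x,\qquad (x,\xi)\mapsto x,\qquad(\xi,x)\mapsto x,\qquad(\xi,\xi)\mapsto\xi.
\label{2.2}
\end{equation}
For a connected marked diagram $\Gamma$ with $b(\Gamma)$ loops and $\xi(\Gamma)$ legs labeled $\xi$, put
\begin{equation}
e(\Gamma)=2b(\Gamma)+\xi(\Gamma)-2.
\label{2.3}
\end{equation}
Let $\cL_k\subset\cA$ be the closed span of the connected marked diagrams with $e\geq k$. A $\xi$-leg plays a part similar to that of a null-homologous leaf in the clasper description of the loop expansion given by S.~Garoufalidis and L.~Rozansky \cite{GR}.

\begin{lemma}
\label{l2.1}
We have $[\cL_i,\cL_j]\subset\cL_{i+j+1}$. Every connected diagram in $\cA$ belongs to $\cL_0+\mathbb Qc_1+\mathbb Qc_2$.
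\end{lemma}

\pr{Lemma}{l2.1}
The commutator of connected marked diagrams $\Gamma,\Gamma'$ is a sum of diagrams in which a leg of $\Gamma$ is merged with a leg of $\Gamma'$. Each of them is connected and has $b(\Gamma)+b(\Gamma')$ loops. By (\ref{2.2}) it has at least $\xi(\Gamma)+\xi(\Gamma')-1$ legs labeled $\xi$. This proves the first claim.

Let $c_{12}$ be the chord joining the two strands. The marked chord with two $\xi$-legs belongs to $\cL_0$ and equals $c_1+c_2-2c_{12}$. This proves the second claim in degree one.

In higher degree, a connected marked diagram $\Gamma$ with $e(\Gamma)<0$ is a tree with a trivalent vertex and at most one $\xi$-leg. Such a tree has two $x$-legs with a common vertex. Exchanging their positions turns $\Gamma$ into $-\Gamma$ by antisymmetry. The same exchange can be made by transpositions of consecutive legs, each of which adds a connected marked diagram with one loop, up to sign. Hence $2\Gamma\in\cL_0$. $\Box$

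\medskip
Now place the two strands in the box of a knot. We cut the knot at a point outside the box and identify diagrams on a circle with diagrams on a line.

\begin{lemma}
\label{l2.2}
Let $D$ consist of a connected marked diagram $\Gamma$ in the box and of any other Jacobi diagram on the knot. Then the connected part of $\chi^{-1}D$ is a combination of diagrams with at least $1+e(\Gamma)/2$ loops.
\end{lemma}

\pr{Lemma}{l2.2}
Let $\Lambda_q$ be the part of $\log(e^{z_1}\cdots e^{z_q})$ which is linear in each $z_i$. It is a Lie polynomial, that is, a combination of rooted trees with $q$ ordered leaves. The multilinear part of the identity
\[
e^{z_1}\cdots e^{z_q}=\exp\log(e^{z_1}\cdots e^{z_q})
\]
gives the usual formula for $\chi^{-1}$ (cf.\ \cite{BGRT}). One sums over all partitions of the set of legs into blocks. The legs of a block of size $q$, taken in their order along the knot, are glued to the leaves of $\Lambda_q$, and the roots become the legs of an open diagram. The term of a partition depends only on the order of the legs inside each block.

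Apply this formula to the $2^{\xi(\Gamma)}$ diagrams which make up $D$. If a $\xi$-leg of $\Gamma$ forms a block by itself, then its two positions give equal terms with opposite signs. So only those partitions remain in which every $\xi$-leg of $\Gamma$ lies in a block of size at least two.

Let $G$ be a non-zero connected diagram arising from such a partition. Cut $G$ at the legs of $\Gamma$. Apart from $\Gamma$ we get connected pieces $Q$, each of which was attached to $\Gamma$ along $q(Q)\geq1$ legs. Then
\begin{equation}
b(G)=b(\Gamma)+\sum_Q\big(q(Q)-1+b(Q)\big),
\label{2.4}
\end{equation}
and all summands are non-negative.

A piece $Q$ attached along a $\xi$-leg contains a trivalent vertex. If it had $q(Q)=1$ and $b(Q)=0$, it would be a rooted tree whose leaves are legs of $G$. Two of these would have a common vertex, and $G$ would vanish by antisymmetry. In all other cases $q(Q)-1+b(Q)\geq q(Q)/2$. Summing over the pieces attached along $\xi$-legs, we find
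\[
b(G)\geq b(\Gamma)+\xi(\Gamma)/2=1+e(\Gamma)/2.\qquad\Box
\]

\pr{Theorem}{t1.2}
Put $k=2n-1$. In the algebra of power series in non-commuting variables $h_a$, one for each letter, set
\begin{equation}
M(w)=e^{h_{w_1}}\cdots e^{h_{w_m}}
=\sum_{y=y_1\cdots y_l}\binom wy(e^{h_{y_1}}-1)\cdots(e^{h_{y_l}}-1).
\label{2.5}
\end{equation}
Thus $u\sim_kv$ means that $M(u)$ and $M(v)$ agree up to degree $k$. By the Baker-Campbell-Hausdorff formula, $M(u)=M(v)e^{\rho}$ for a Lie series $\rho$ whose terms have degree at least $k+1$.

By Lemma~\ref{l2.1}, $H_a$ is the sum of an element $H'_a\in\cL_0$ and a combination of $c_1,c_2$. The central terms contribute the same factor to $Z(u)$ and $Z(v)$, because $u\sim_1v$. Substituting $H_a'$ for $h_a$ and using Lemma~\ref{l2.1} again, we get
\begin{equation}
Z(u)-Z(v)=Z(v)(e^{\rho'}-1),\qquad \rho'\in\cL_k.
\label{2.6}
\end{equation}

The two knot diagrams have the same writhe, so the same kinks outside the box give both of them zero framing. By multiplicativity, $Z(\cK(u))-Z(\cK(v))$ is a series of elements $D$ as in Lemma~\ref{l2.2}, with $e(\Gamma)\geq k$. By (\ref{1.1}), $Z_j$ is the connected $j$-loop part of $\chi^{-1}Z$, which depends linearly on $Z$. Since $1+k/2>n$, the terms with $j\leq n$ agree. $\Box$

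\medskip
Formula (\ref{2.5}) also shows that the relation $\sim_k$ is non-trivial. The well-known examples are the Prouhet-Thue-Morse words (see {\it e.g.}\ \cite{RS})
\begin{equation}
u_0=a,\qquad v_0=b,\qquad u_{k+1}=u_kv_k,\qquad v_{k+1}=v_ku_k.
\label{2.7}
\end{equation}
Indeed, $M(u_{k+1})-M(v_{k+1})=[M(u_k)-M(v_k),\,M(v_k)-1]$, so $u_k\sim_kv_k$ by induction. The words $u_k$ and $v_k$ begin with different letters.

\section{The Green function of a chain of tangles}
\label{s3}

We are free to choose the diagrams, since we are comparing knot invariants. Draw each letter once and for all with its crossings pointing upwards. Put a small kink next to each of its four ends, drawn in the same way for all letters. Put the same kinks just outside the box, as if there were one more letter on either side. The two ends of the long knot lie outside the box.

We say that an edge {\em belongs} to the $l$th letter if the crossing at which it ends lies in that letter. The remaining edges belong to the outside. Thanks to the kinks, the rotation number of an edge is determined by its place in the letter to which it belongs, or by its place in the outside.

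Fix the number of occurrences of each letter in $w$.

\begin{lemma}
\label{l3.1}
There are functions $f_a\in\mathbb Q(t)$, one for each letter, with the following property. Put $\sigma_l=f_{w_1}+\cdots+f_{w_l}$. If $\alpha$ belongs to the $i$th letter and $\beta$ to the $j$th letter, then $g_{\alpha\beta}$ is a polynomial of degree at most $2$ in $\sigma_i,\sigma_j$. Its coefficients depend only on $w_i,w_j$, on the places of $\alpha,\beta$ in these letters, and on whether $i<j$, $i=j$ or $i>j$. The same holds if one or both edges belong to the outside, with the corresponding variables absent.
\end{lemma}

\pr{Lemma}{l3.1}
We compute the transfer matrix of a letter for the random walk (\ref{1.2}), which goes back to \cite{LTW}. Fix $\beta$. The function $h(\alpha)=g_{\alpha\beta}$ is the unique solution of
\begin{equation}
h=Ph+\delta_\beta.
\label{3.1}
\end{equation}
For $0\leq l\leq m$, two edges cross the vertical line which has $l$ letters on its left. Let $X_l$ be the value of $h$ on the edge directed to the right, and $Y_l$ its value on the other edge.

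Consider the equations (\ref{3.1}) at the edges which belong to the $l$th letter. Their matrix is invertible, because it is unitriangular at $t=1$. So they express $h$ on these edges, including the values $X_{l-1},Y_l$, through the two outgoing values $X_l,Y_{l-1}$.

Suppose first that $\beta$ does not belong to this letter. The constants solve the equations, so
\begin{equation}
X_{l-1}=\tau X_l+(1-\tau)Y_{l-1},
\label{3.2}
\end{equation}
where $\tau\in\mathbb Q(t)$ depends only on $w_l$. It is non-zero, since it equals $1$ at $t=1$.

To find the second relation, number the regions of the diagram so that the number increases by one when a strand is crossed from its left to its right. Let $\nu(\alpha)$ be the number of the region on the left of $\alpha$. At a crossing as in (\ref{1.2}) we have
\[
\nu(i+1)=\nu(j)=\nu(i)+s,\qquad\nu(j+1)=\nu(i).
\]
It follows from (\ref{1.2}) that the sum of $t^{\nu}h$ over the two incoming edges equals its sum over the two outgoing edges. Add these equalities over the crossings of the letter. Because the strands are antiparallel, $\nu$ has the same value at all four ends, and we obtain
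\begin{equation}
X_{l-1}+Y_l=X_l+Y_{l-1}.
\label{3.3}
\end{equation}
With $D_l=X_l-Y_l$ and $f_{w_l}=\tau^{-1}-1$, the equations (\ref{3.2}) and (\ref{3.3}) become
\begin{equation}
D_l=D_{l-1},\qquad X_l=X_{l-1}+f_{w_l}D_{l-1}.
\label{3.4}
\end{equation}

If $\beta$ belongs to the $j$th letter, then for $l=j$ the right-hand sides of (\ref{3.4}) acquire additive terms $\gamma$ and $\gamma'$. These depend only on $w_j$ and on the place of $\beta$. Therefore
\begin{equation}
\begin{array}{lll}
D_l=D_0,&X_l=X_0+\sigma_lD_0&\mbox{for }l<j,\\[1mm]
D_l=D_0+\gamma,\quad&X_l=X_0+\sigma_lD_0+\gamma'+(\sigma_l-\sigma_j)\gamma\quad&\mbox{for }l\geq j.
\end{array}
\label{3.5}
\end{equation}
If $\beta$ belongs to the outside, the first line holds for all $l$.

Take the two equations (\ref{3.5}) for $l=m$ together with the equations (\ref{3.1}) at the outside edges. They form a square linear system for $X_0$, $Y_m$ and the outside values of $h$. Its solutions correspond bijectively to those of (\ref{3.1}), so its matrix is invertible. This matrix involves $w$ only through $\sigma_m$, which is fixed, and the right-hand side is affine in $\sigma_j$. Hence $X_0$, $D_0$ and all outside values are affine in $\sigma_j$, with coefficients depending only on $w_j$ and the place of $\beta$.

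Finally, if $\alpha$ belongs to the $i$th letter, then $h(\alpha)$ is a linear function of $X_i$ and $Y_{i-1}$ determined by the place of $\alpha$ in $w_i$. If $i=j$, there is also a constant term determined by the places of $\alpha$ and $\beta$. It remains to apply (\ref{3.5}) and the equality $\sigma_{i-1}=\sigma_i-f_{w_i}$. $\Box$

\medskip
\pr{Theorem}{t1.3}
The knots $\cK(u)$ and $\cK(v)$ have the same Alexander polynomial, so it is enough to compare the sums (\ref{1.3}).

Let $i_1<\cdots<i_q$, $q\leq r$, be the positions of the letters to which some of $p_1,\ldots,p_r$ belong. Split the sum according to the word $y=w_{i_1}\cdots w_{i_q}$ and to the place of each $p_i$ in these letters or in the outside. By Lemma~\ref{l3.1}, each part has the form
\begin{equation}
\sum_{\substack{i_1<\cdots<i_q\\ w_{i_1}\cdots w_{i_q}=y}}
F\big(\sigma_{i_j}(t_l):\ j\leq q,\ l\leq d\big),
\label{3.6}
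\end{equation}
where $F$ is a polynomial of degree at most $2d$ which is the same for $w=u$ and $w=v$.

Write each factor $\sigma_i$ as a sum over the positions up to $i$. Then (\ref{3.6}) becomes a linear combination of numbers of tuples of at most $r+2d$ positions, with prescribed letters and prescribed inequalities between the positions. After splitting according to the relative order of all the positions, each such number is a sum of numbers $\binom{w}{y'}$ with $y'$ of length at most $r+2d\leq k$. $\Box$

\section{The number of alternating knots}
\label{s4}

A {\em prime shadow} is a connected 4-valent graph on the sphere, with at least two vertices, such that a circle meeting it transversally in two points of edges has no vertices on one side. We also call the vertices crossings. A prime shadow carries two alternating diagrams. A one-component diagram of this kind presents a prime knot \cite{Me} with the minimal number of crossings \cite{Ka}, and every prime alternating knot has such a diagram. By the theorem of W.~Menasco and M.~Thistlethwaite \cite{MT}, two such diagrams of the same knot are related by flypes.

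In this section a {\em tangle} $T$ is what remains of a prime shadow $T^\times$ when a small disc around one vertex is removed. It is drawn in a square with its four ends at the corners, up to isotopy fixing the boundary. Its number of vertices is $|T|$. A prime shadow with at least six vertices is {\em rigid} if every circle meeting it in four points of edges has at most one vertex on one side. The octahedron is an example. A {\em template} is a tangle obtained from a rigid shadow. For each template we fix a small square, with named corners, around each vertex.

We use the decomposition of 2-connected planar maps into series, parallel and 3-connected parts \cite{Tu}, in the form for tangles employed by C.~Sundberg and M.~Thistlethwaite \cite{ST}. Every tangle is, in a unique way, exactly one of the following:
\begin{itemize}
\item a single crossing;
\item a horizontal sum of at least two tangles which are not horizontal sums;
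\item a vertical sum of at least two tangles which are not vertical sums;
\item a template with a tangle substituted into each square.
\end{itemize}
Conversely, all these constructions give tangles. Iterating, we get a tree of {\em parts} of $T$. A disc in $T$ which contains a vertex and whose boundary meets $T$ in four points cuts out either a part or a run of consecutive summands of a part. Similarly, if tangles are substituted for all vertices of a rigid shadow, then a circle meeting the result in four points has on one side only vertices of one of these tangles. We read horizontal sums from left to right and vertical sums from top to bottom.

A flype replaces a horizontal sum of a crossing and a tangle $S$ by the sum of $\bar S$ and a crossing, or conversely. Here $\bar S$ is the reflection of $S$ in the horizontal axis. Vertical flypes are defined in the same way. We call $T$ {\em normal} if in every part which is a sum, the summands that are single crossings come first. The next lemma underlies the enumeration in \cite{ST}.

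\begin{lemma}
\label{l4.1}
Every flype class of tangles contains exactly one normal tangle.
\end{lemma}

\pr{Lemma}{l4.1}
To get a normal tangle, flype the crossing summands to the front, starting at the root of the tree.

We prove uniqueness by induction on $|T|$. A flype moves a crossing summand of some part across a run of other summands of that part. If $T$ comes from a template, flypes therefore preserve the template and the class of each substituted tangle.

Let $T$ be a horizontal sum. Let $T_1,\ldots,T_q$ be its summands other than crossings, and let $m_i$ be the number of crossing summands after $T_i$. Flypes preserve $q$, the number of crossing summands, and the class of $T_i$ reflected $m_i$ times. In a normal tangle all $m_i$ vanish, so by induction these data determine it. Vertical sums are treated in the same way. $\Box$

\medskip
Let $\cR(c)$ be the set of normal tangles $T$ such that $|T|\leq c$ and $T^\times$ has one component. Let $R(c)$ be the number of its elements. There are at most $12^q$ rooted 4-valent planar maps with $q$ vertices \cite{Tu}, so $R(c)$ grows at most exponentially.

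\begin{lemma}
\label{l4.2}
The limit $\mu=\lim R(c)^{1/c}$ exists, and $\mu>1$. Moreover,
\begin{equation}
N(c+8)\geq R(c)/48.
\label{4.1}
\end{equation}
\end{lemma}

\pr{Lemma}{l4.2}
Let $p_0,p_1,p_2$ be the vertices of a face of the octahedron. Substitute tangles $T_1,T_2$ without closed components for $p_1,p_2$. Every component of the resulting shadow passes through a vertex of the opposite face. Indeed, a component through $p_0$ continues straight to that face, and a closed curve cannot use the edge $p_1p_2$ alone.

The three vertices of the opposite face are mutually adjacent. So if there are several components, two different ones meet at one of these vertices. Replace that vertex by a sum of two crossings. This merges the two components. After at most three such replacements we have a prime shadow with one component.

Removing $p_0$, and making the substitutions in the squares of the resulting template, we see that
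\[
R(c_1+c_2+6)\geq R(c_1)R(c_2).
\]
Fekete's lemma gives the limit. The trefoil shows that $R(2)\geq2$, so $\mu>1$.

Now let $T_1\in\cR(c)$ and let $T_2$ be a crossing. We get a prime alternating knot with at most $c+8$ crossings. A flype of its shadow divides the sphere into a crossing and two tangles $S,S'$. The flype across $S$ and the flype across $S'$ differ by a reflection of the whole sphere. Since there are six substituted tangles, $S$ and $S'$ cannot each lie within one of them. So one of $S,S'$ contains everything outside a substituted tangle, and up to reflection of the sphere the flype takes place inside that tangle.

By the flyping theorem, the knot determines the six flype classes of substituted tangles, up to their order and the eight symmetries of a square. By Lemma~\ref{l4.1}, it arises from at most 48 tangles $T_1$. $\Box$

\medskip
Fix $k\geq 1$ for which (\ref{1.6}) holds. In the words $u_k,v_k$ of (\ref{2.7}) replace $a$ by $3,3$ and $b$ by $5,5$. Then put $7$ in front and $9$ at the end. We obtain two different sequences $U,U'$ of odd numbers. They have the same even length and the same sum, which we denote by $\ell$.

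A {\em twist of length $q$} in a sum is a summand which is itself a sum of $q$ crossings in the other direction. A {\em copy of $U$} in $T\in\cR(c)$ is a run of consecutive summands of a part which satisfies two conditions:
\begin{itemize}
\item the summands are twists whose lengths form the sequence $U$;
\item the two strands at the beginning of the run are directed in opposite ways when the knot $T^\times$ is oriented.
\end{itemize}
The entries $7$ and $9$ ensure that two runs with lengths $U$ or $U'$ are either equal or disjoint. Let $R_0(c)$ be the number of tangles in $\cR(c)$ with no copy of $U$.

\begin{lemma}
\label{l4.3}
$V(c)\leq4R_0(c)$.
\end{lemma}

\pr{Lemma}{l4.3}
By Lemma~\ref{l4.1}, a prime alternating knot with at most $c$ crossings has a shadow $T^\times$ with $T\in\cR(c)$. In the alternating diagram, all twists of a copy of $U$ have the same handedness. A twist of odd length exchanges the two strands of the run. So the twists between $7$ and $9$, taken in pairs, are letters in the sense of Section~\ref{s1}, and they spell $u_k$.

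Replace $U$ by $U'$. The new diagram is alternating, it comes from a tangle in $\cR(c)$, and it has one copy of $U$ fewer. By (\ref{1.6}) it has the same $J$. Thus every value of $J$ is attained on a shadow with no copy of $U$. A shadow carries four oriented alternating diagrams. $\Box$

\medskip
The last step is an insertion argument of the kind used by H.~Kesten for self-avoiding walks \cite{Ke}. It was applied to maps in \cite{BGR} and to knot diagrams in \cite{Ch}.

\begin{lemma}
\label{l4.4}
$\limsup R_0(c)^{1/c}<\mu$.
\end{lemma}

\pr{Lemma}{l4.4}
Call a crossing of a normal tangle {\em free} unless it is followed by another crossing summand in the same sum.

Suppose that $T$ has $q$ free crossings. Contract each maximal run of crossing summands to one crossing. We get a tangle with $q$ vertices, from which $T$ is recovered by giving a direction and a length at each vertex. So the number of $T\in\cR(c)$ with fewer than $\delta c$ free crossings is at most
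\begin{equation}
\sum_{q<\delta c}12^{q+1}\,2^q\binom cq.
\label{4.2}
\end{equation}
The exponential growth rate of (\ref{4.2}) tends to $1$ as $\delta\to0$. Fix $\delta>0$ for which it is less than $\mu$.

Let $R_1(c)$ count the tangles $T\in\cR(c)$ with no copy of $U$ and at least $\delta c$ free crossings. At a crossing, the two strands run in opposite ways with respect to exactly one of the two directions, horizontal or vertical. Choose a set $E$ of free crossings of $T$. Replace each of them by the sum, in that direction, of the crossing followed by twists of lengths $U$. Call the result $T_E$.

The sequence $U$ consists of an even number of odd entries. So the connections between the old edges are unchanged, and so are their orientations. The tangle $T_E$ is normal. Indeed, if the chosen crossing was a summand of a sum in the same direction, the twists are inserted after the last crossing summand. If it was a summand of a sum in the other direction, the new sum becomes the first summand which is not a crossing. In the remaining case the new sum fills a square by itself.

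The operation does not turn any old summand into a twist, and it does not make any old summands adjacent. Hence the copies of $U$ in $T_E$ are exactly the inserted ones. Deleting them recovers $T$ and $E$. Taking all sets $E$ of size $q=\lfloor\eta c\rfloor$, where $0<\eta<\delta$, we get
\begin{equation}
\binom{\lceil\delta c\rceil}{q}R_1(c)\leq R(c+\ell q).
\label{4.3}
\end{equation}
The binomial coefficient is at least $(\delta/\eta)^q$. Therefore
\[
\limsup R_1(c)^{1/c}\leq\mu\left(\frac{\eta\mu^\ell}{\delta}\right)^{\eta},
\]
which is less than $\mu$ for $\eta<\delta\mu^{-\ell}$. $\Box$

\medskip
\pr{Theorem}{t1.1}
By Lemmas~\ref{l4.3}, \ref{l4.4} and \ref{l4.2},
\[
\limsup V(c)^{1/c}<\mu\leq\liminf N(c)^{1/c}.
\]
This implies (\ref{1.4}). $\Box$

\section{Discussion}
\label{s5}

The opposite directions of the strands are essential in both Sections~\ref{s2} and~\ref{s3}. They are the reason why two $\xi$-legs merge into a $\xi$-leg in (\ref{2.2}), and why the transfer matrices (\ref{3.4}) are unipotent. The addition of the $f_a$ is a form of Conway's addition of tangle fractions. At each fixed loop order the letters behave like elements of a nilpotent group, and the equality of the words (\ref{2.7}) is a case of Malcev's identity for such groups.

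The proof gives explicit pairs. In the pretzel example of Section~\ref{s1}, take $k=2n-1$. The word $u_ka$ is equal neither to $v_ka$ nor to its reverse $au_k$. So $\cK(u_ka)$ and $\cK(v_ka)$ are different alternating knots with $4^{n+1}+8$ crossings and with the same $Z_1,\ldots,Z_n$.

Our constant $\epsilon$ depends on $n$. Theorem~\ref{t1.1} therefore does not decide whether the whole Kontsevich integral separates alternating knots. It also does not cover a fixed quantum invariant which detects mutation and involves all loop orders. Finally, Theorems~\ref{t1.2} and~\ref{t1.3} hold for arbitrary diagrams, but our count uses the flyping theorem. We do not prove the analog of (\ref{1.4}) for all prime knots.

\end{document}
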